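\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\FL}{\mathcal{FL}}
\newcommand{\bx}{\mathbf x}
\newcommand{\bm}{\mathbf m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
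\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\mult}{mult}

\title{Cox rings of associated bundles and moment cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
George and Manon showed that for a toric vector bundle $\E$, the space $\P(\E\oplus\cdots\oplus\E)$ is a Mori dream space exactly when certain flag bundles of $\E$ are. We extend this to every associated bundle whose fiber is a smooth projective Mori dream space, for any connected reductive group and in any characteristic. Such a bundle is a Mori dream space if and only if the Cox ring of the full flag bundle is finitely generated over the moment cone of the fiber. For example, $\P(\Sym^2\E)$ is a Mori dream space if and only if $\FL(\E)$ is.

We then prove two sharpness results. Every nonempty lower set in $\N^n$ is the set of multiplicities for which a sum of $n$ suitable toric vector bundles projectivizes to a Mori dream space. In characteristic $0$, if quasi-affine bases are allowed, moment cones account for every implication among the bundles associated to a vector bundle.
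\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\K$, of any characteristic unless we say otherwise. Let $X$ be a smooth variety with finitely generated Picard group, and choose line bundles $L_1,\dots,L_k$ which form a basis of $\Pic(X)_\Q$. We call $\RR(X)=\bigoplus_{m\in\Z^k}H^0(X,L^m)$ the \emph{Cox ring} of $X$, and we call $X$ a \emph{Mori dream space} if this ring is finitely generated. For projective $X$ this is the notion of Hu and Keel \cite{HK}; see \cite{ADHL} for Cox rings of other varieties. For a vector bundle $\E$ of rank $r$, we write $\P\E$ for the bundle of lines in $\E^\vee$. For $I\subseteq[r-1]=\{1,\dots,r-1\}$, we write $\FL_I(\E)$ for the bundle of flags in $\E^\vee$ with dimensions in $I$, and we put $\FL(\E)=\FL_{[r-1]}(\E)$.

Hering, Musta\c{t}\u{a} and Payne \cite{HMP} raised the problem of finite generation for projectivized toric vector bundles. It holds in rank $2$ and for tangent bundles \cite{Gonzalez,HS}, and fails in general \cite{GHPS}. Kaveh and Manon \cite{KM} gave algebraic criteria for it. George and Manon \cite[Theorem 1.3]{GM} proved that, for toric $\E$, the space $\P(\E^{\oplus\ell})$ is a Mori dream space if and only if $\FL_I(\E)$ is one whenever $\max(I)\le\ell$. Particular families are studied further in \cite{GM2,GM3}. Their theorem concerns a single operation on a single bundle, and it suggests two questions.

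\begin{question}\label{quest-all}
What controls the Mori dream space property for duals, Schur functors, sums of different bundles, and associated bundles in general?
\end{question}

\begin{question}\label{quest-sharp}
Which implications hold among these properties?
\end{question}

Let $G$ be a connected reductive group, with opposite Borel subgroups $B_\pm=TU_\pm$ and weight lattice $\Lambda$. Let $\bar\Lambda$ be the quotient of $\Lambda_\Q$ by the span of the characters of $G$. We identify $\bar\Lambda$ with $\Pic(G/B_+)_\Q$, so that the dominant cone is the nef cone. All cones in this paper are rational polyhedral.

Let $\PP\to X$ be a principal $G$-bundle, with flag bundle $\FL(\PP)=\PP/B_+$. For a cone $C\subseteq\bar\Lambda$, let
\[\RR_C(\PP)\subseteq\RR(\FL(\PP))\]
be the sum of the section spaces of those line bundles whose class on a fiber lies in $C$. Now let $F$ be a smooth projective Mori dream space with a $G$-action, and let $F(\PP)=\PP\times^GF$ be the associated bundle. The \emph{moment cone} $C(F)\subseteq\bar\Lambda$ is spanned by the weights $\lambda$ such that some linearized line bundle on $F$ has a nonzero $U_-$-invariant section of weight $-\lambda$. It is the cone spanned by the moment polytopes of these line bundles, in the sense of \cite{Brion}. Our main result, proved in Section \ref{sec-main}, answers Question \ref{quest-all}.

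\begin{theorem}\label{thm-main}
The associated bundle $F(\PP)$ is a Mori dream space if and only if $\RR_{C(F)}(\PP)$ is finitely generated.
\end{theorem}

No torus action on $X$ is needed, and the fiber enters only through its moment cone.

\begin{corollary}\label{cor-cover}
If $F_1(\PP),\dots,F_k(\PP)$ are Mori dream spaces and $C(F)\subseteq\bigcup_j C(F_j)$, then $F(\PP)$ is a Mori dream space. In particular, if $\FL(\PP)$ is a Mori dream space, then so is every $F(\PP)$.
\end{corollary}

\begin{proof}
The rings $\RR_{C(F)\cap C(F_j)}(\PP)$ are finitely generated by Theorem \ref{thm-main} and Lemma \ref{lem-standard}(2), and together they span $\RR_{C(F)}(\PP)$.
\end{proof}

In Section \ref{sec-vector} we compute moment cones for $\GL_r$ and obtain the following. The theorem of George and Manon is the toric case of (1) with $b=0$.

\begin{corollary}\label{cor-vector}
Let $\E$ be a vector bundle of rank $r\ge2$ on $X$. In each of the following pairs, one variety is a Mori dream space if and only if the other is.
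\begin{enumerate}
\item $\P(\E^{\oplus a}\oplus(\E^\vee)^{\oplus b})$ and $\FL_I(\E)$, where $a+b>0$ and $I=\{i\in[r-1]\mid i\le a\text{ or }i\ge r-b\}$.
\item $\P(\bigwedge^2\E)$ and $\FL_I(\E)$, where $I$ consists of the even numbers in $[r-1]$.
\item $\P(\Sym^2\E)$ and $\FL(\E)$.
\item In characteristic $0$, $\P(\mathrm S_\lambda\E)$ and $\FL(\E)$. Here $\mathrm S_\lambda$ is any Schur functor whose $\SL_r$-weight is not $0,\omega_1,\omega_2,\omega_{r-2},\omega_{r-1}$, and is not $\omega_3$ if $r=6$.
\item $\FL(\E\oplus\F)$ and $\FL(\E)\times_X\FL(\F)$, for any vector bundle $\F$.
\end{enumerate}
\end{corollary}

\subsection{Sums of toric vector bundles}

Given bundles $\E_1,\dots,\E_n$, consider the multiplicities $b\in\N^n$ for which $\P(\bigoplus\E_i^{\oplus b_i})$ is a Mori dream space. By Corollary \ref{cor-cover}, they form (with $0$) a \emph{lower set}, that is, a set closed under decreasing coordinates. For a single bundle of rank $r$, nothing changes beyond $b=r-1$. In Section \ref{sec-examples} we show that both statements are best possible for toric vector bundles, over every $\K$.

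\begin{theorem}\label{thm-toric}
\leavevmode
\begin{enumerate}
\item Let $\Delta\subseteq\N^n$ be a nonempty lower set. There are toric vector bundles $\E_1,\dots,\E_n$ on a smooth projective toric surface such that, for $b\ne0$, the space $\P(\bigoplus\E_i^{\oplus b_i})$ is a Mori dream space if and only if $b\in\Delta$.
\item Let $r\ge3$ and $0\le\ell\le r-2$. There is a toric vector bundle $\E$ of rank $r$ on a smooth projective toric surface such that, for $b\ge 1$, the space $\P(\E^{\oplus b})$ is a Mori dream space if and only if $b\le\ell$.
\end{enumerate}
\end{theorem}

An example with $r=3$ and $\ell=1$ on a threefold is derived in \cite{GM} from \cite{GHPS}. We also answer \cite[Question 5.2]{GM}: the Mori dream space property of $\FL(\E)$ survives adding a line bundle to $\E$, but need not survive adding a toric vector bundle of rank $2$ (Corollary \ref{cor-rank2}).

\subsection{Optimality of the moment cone}

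In Section \ref{sec-rays} we show that finite generation can fail along any prescribed rays and nowhere else.

\begin{theorem}\label{thm-rays}
Let $\K$ have characteristic $0$, and let $\lambda_1,\dots,\lambda_k$ be nonzero dominant weights of $\SL_r$. There is a smooth quasi-affine Mori dream space $X$ with a principal $\SL_r$-bundle $\PP$ such that, for every subcone $C$ of the dominant cone, $\RR_C(\PP)$ is finitely generated if and only if $C$ contains no $\lambda_s$.
\end{theorem}

This answers Question \ref{quest-sharp} for vector bundles over the class of bases in Theorem \ref{thm-main}.

\begin{corollary}\label{cor-optimal}
Let $\K$ have characteristic $0$ and let $G=\GL_r$.
\begin{enumerate}
\item If $k\ge1$ and $C(F)\not\subseteq\bigcup_{j=1}^k C(F_j)$, then for some $X$ and $\PP$ every $F_j(\PP)$ is a Mori dream space and $F(\PP)$ is not.
\item Every nonempty family of subsets of $[r-1]$ which is closed under taking subsets equals $\{I\mid\FL_I(\E)\text{ is a Mori dream space}\}$ for some $X$ and some $\E$ of rank $r$.
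\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorems \ref{thm-main} and \ref{thm-rays}. For (1), use one weight in $C(F)\setminus\bigcup C(F_j)$. For (2), use the weights $\sum_{i\in I}\omega_i$ with $I$ outside the family.
\end{proof}

The bases in Theorem \ref{thm-rays} are not projective, and we leave the following open.

\begin{question}
Does Corollary \ref{cor-optimal} hold with $X$ projective, or with $\E$ toric?
\end{question}

\section{The section ring of a principal bundle}\label{sec-ring}

This section expresses the Cox rings we need in terms of a single $G$-algebra. Every algebra below lies in a finitely generated field extension of $\K$, and every action is rational. We use the following standard facts.

\begin{lemma}\label{lem-standard}
\leavevmode
\begin{enumerate}
\item If $R$ is integral over a subalgebra $R'$, then $R$ is finitely generated if and only if $R'$ is.
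\item If $R$ is finitely generated and graded by a lattice, then $R_C=\bigoplus_{\lambda\in C}R_\lambda$ is finitely generated for every cone $C$.
\item If $R$ is a finitely generated $G$-algebra, then $R^G$ and $R^{U_\pm}$ are finitely generated.
\item If $R\to R'$ is a surjection of $G$-algebras, then every invariant of $R'$ has a power which lifts to an invariant of $R$.
\end{enumerate}
\end{lemma}

Part (1) combines the Artin--Tate lemma with finiteness of integral closure, and (2) follows from Gordan's lemma. For (3) and (4) see \cite[Theorem 16.2]{Grosshans} and \cite[Appendix to Chapter 1]{MFK}. By (1), passing to a sublattice of finite index in a grading does not affect finite generation. In particular the choice of the $L_i$ does not matter.

Following \cite{KM,GM}, the \emph{total section ring} of $\pi:\PP\to X$ is the $G$-algebra
\[\RR(\PP)=\bigoplus_{m\in\Z^k}H^0(\PP,\pi^*L^m).\]
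Some power of each line bundle on $F$ can be linearized, so we may form $\RR(F)$ from linearized bundles $M_j$. It is then a finitely generated $G$-algebra, and Lemma \ref{lem-standard}(3) shows that $C(F)$ is rational polyhedral. Two linearizations differ by a character of $G$, so these choices do not affect $C(F)$.

\begin{proposition}\label{prop-cox}
The group $\Pic(F(\PP))$ is finitely generated, and
\[\RR(F(\PP))=(\RR(\PP)\otimes\RR(F))^G.\]
\end{proposition}

\begin{proof}
Since $\Pic(F)$ is finitely generated, the Picard scheme of $F$ has dimension $0$. The geometric generic fiber of $F(\PP)\to X$ therefore has Picard group $\Pic(F)$. A line bundle which is trivial on this fiber is given by a vertical divisor. It is then a pullback from $X$, because the map is smooth and projective with connected fibers. Pullback is injective, so there is an exact sequence
\[0\to\Pic(X)\to\Pic(F(\PP))\to\Pic(F).\]
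Hence the $L_i$ and the $\PP\times^GM_j$ form a basis of $\Pic(F(\PP))_\Q$. Sections of their products are the invariant sections on $\PP\times F$, and the K\"unneth formula finishes the proof.
\end{proof}

For $F=G/B_+$, we can use the line bundles given by the root lattice. The ring $\RR(\FL(\PP))$ is then the sum of the weight spaces $\RR(\PP)^{U_+}_\lambda$ over that lattice.

\begin{lemma}\label{lem-center}
Let $D\subseteq\Lambda_\Q$ be a cone with image $C\subseteq\bar\Lambda$. Then $\RR(\PP)^{U_+}_D$ is finitely generated if and only if $\RR_C(\PP)$ is.
\end{lemma}

\begin{proof}
A character of $G$ defines a line bundle on $X$, some power of which is an $L^m$. So $\RR(\PP)$ contains $G$-semi-invariant units $u_1,\dots,u_c$ whose weights span the kernel of $\Lambda_\Q\to\bar\Lambda$. Let $\tilde C$ be the preimage of $C$. Then $\RR(\PP)^{U_+}_{\tilde C}$ is integral over $\RR(\PP)^{U_+}_D[u_1^{\pm1},\dots,u_c^{\pm1}]$. By Lemma \ref{lem-standard}(1) and (2), finite generation for $D$ is equivalent to finite generation for $\tilde C$. We may therefore take $D$ in the span of the roots, where the claim follows from Lemma \ref{lem-standard}(1).
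\end{proof}

\section{Cox rings of associated bundles and proof of the main result}\label{sec-main}

Let $A$ and $S$ be $G$-algebras, and put $R=(A\otimes S)^G$. We compare $R$ with
\[Q=\bigoplus_\lambda A^{U_+}_\lambda\otimes S^{U_-}_{-\lambda}.\]
The comparison is a form of the horospherical contraction of Popov \cite{Popov} and Grosshans \cite{Grosshans}, which also underlies \cite{GM}.

\subsection{Initial forms of invariants}

Order $\Lambda$ first by the height $\langle\lambda,2\rho^\vee\rangle$, where $2\rho^\vee$ is the sum of the positive coroots, and then lexicographically. Grade the domain $A\otimes S$ by the $T$-weight of the first factor. Let $\In(f)$ be the top component of $f\neq0$, and let $\In(R)$ be the algebra spanned by the $\In(f)$ with $f\in R$.

\begin{lemma}\label{lem-initial}
We have $\In(R)\subseteq Q$. For nonzero $a\in A^{U_+}_\lambda$ and $s\in S^{U_-}_{-\lambda}$, there are $n\ge1$ and $f\in R$ with $\In(f)=a^n\otimes s^n$.
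\end{lemma}

\begin{proof}
Given $f\in R$, let $M\subseteq A$ and $N\subseteq S$ be the smallest subspaces with $f\in M\otimes N$. They are $G$-stable, and $f$ identifies $N$ with $M^*$. If $\lambda$ is the largest weight of $M$, then $-\lambda$ is the smallest weight of $N$, and $\In(f)\in M_\lambda\otimes N_{-\lambda}$. These two weight spaces are fixed by $U_+$ and $U_-$ respectively, so $\In(f)\in Q$.

Now let $M$ and $N$ be the modules generated by $a$ and $s$. The top weight space of $M$ is $\K a$, and the bottom weight space of $N$ is $\K s$. They surject onto the simple module $V$ of highest weight $\lambda$ and onto $V^*$, respectively. Apply Lemma \ref{lem-standard}(4) to $\Sym(M\otimes N)\to\Sym(V\otimes V^*)$. Some power $(\mathrm{id}_V)^n$ lifts to an invariant $\tilde f\in\Sym^n(M\otimes N)$.

Every component of $\tilde f$ has $M$-weight at most $n\lambda$. The component of $M$-weight $n\lambda$ has $N$-weight $-n\lambda$, so it is a multiple of $(a\otimes s)^n$. It is nonzero, because the same component of $(\mathrm{id}_V)^n$ is nonzero. A scalar multiple of the image of $\tilde f$ in $A\otimes S$ is the required $f$.
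\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

\begin{theorem}\label{thm-algebra}
Suppose that $S$ is finitely generated, and let $D\subseteq\Lambda_\Q$ be the cone spanned by the $\lambda$ with $S^{U_-}_{-\lambda}\ne0$. Then $(A\otimes S)^G$ is finitely generated if and only if $A^{U_+}_D$ is.
\end{theorem}

\begin{proof}
Suppose that $A^{U_+}_D$ is finitely generated. Then so is $Q=(A^{U_+}_D\otimes S^{U_-})^T$. By Lemma \ref{lem-initial}, $Q$ is integral over $\In(R)$, so $\In(R)$ is finitely generated.

The connected center of $G$ acts on $R$ through the factor $A$. Choose eigenvectors $f_1,\dots,f_m\in R$ for this action whose initial forms generate $\In(R)$. From any eigenvector $f\in R$ we can subtract a polynomial in the $f_i$ with the same initial form and the same central character. This lowers the top weight. Top weights are dominant, and only finitely many dominant weights have a given central character and bounded height. The process therefore ends at $0$, and the $f_i$ generate $R$.

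Conversely, suppose that $R$ is finitely generated. Then $R\subseteq A'\otimes S$ for some finitely generated $G$-subalgebra $A'\subseteq A$. Let $a\in A^{U_+}_\lambda$ be nonzero, with $\lambda\in D$. After replacing $a$ by a power, there is a nonzero $s\in S^{U_-}_{-\lambda}$. The subalgebra $A'\otimes S$ is graded, so it contains $\In(R)$. Lemma \ref{lem-initial} gives $a^n\otimes s^n\in A'\otimes S$ for some $n$, and hence $a^n\in A'$. Thus $A^{U_+}_D$ is integral over $(A')^{U_+}_D$, and it is finitely generated by Lemma \ref{lem-standard}.
\end{proof}

Theorem \ref{thm-main} follows on taking $A=\RR(\PP)$ and $S=\RR(F)$, by Proposition \ref{prop-cox} and Lemma \ref{lem-center}.

\section{Bundles associated to a vector bundle}\label{sec-vector}

\subsection{Moment cones for $\GL_r$}

Let $U_-\subset\GL_r$ be the lower unitriangular group. Write $C_I$ for the cone spanned by the fundamental weights $\omega_i$ with $i\in I$. This is the moment cone of the variety of flags of type $I$ in $\K^r$. For a representation $W$, let $C(W)$ be the moment cone of the space of lines in $W$. It is spanned by the $\lambda$ with $\K[W]^{U_-}_{-\lambda}\ne0$. For representations $W_j$ of groups $G_j$, the representation $\bigoplus W_j$ of $\prod G_j$ satisfies
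\begin{equation}\label{eq-product}
C\bigl(\textstyle\bigoplus W_j\bigr)=\prod C(W_j).
\end{equation}

\begin{proposition}\label{prop-cones}
\leavevmode
\begin{enumerate}
\item If $W=(\K^r)^{a}\oplus(\K^{r*})^{b}$, then $C(W)=C_I$ for $I=\{i\mid i\le a\text{ or }i\ge r-b\}$.
\item If $W$ is the space of alternating matrices with the action $w\mapsto gwg^t$, then $C(W)=C_I$ for $I=\{i\mid i\text{ even}\}$.
\item If $W$ is the space of symmetric matrices, then $C(W)=C_{[r-1]}$.
\item In characteristic $0$, $C(W)=C_{[r-1]}$ for every irreducible $W$ whose highest weight is not excluded in Corollary \ref{cor-vector}(4).
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that the general $U_-$-orbit in $W$ contains a point fixed by the coroot $\alpha_i^\vee$. Evaluating at such a point shows that $\langle\lambda,\alpha_i^\vee\rangle=0$ for all $\lambda\in C(W)$. This gives the upper bounds in (1) and (2).

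(1) A point of $W$ is an $r\times a$ matrix $v$ together with a $b\times r$ matrix $\phi$. Minors on the first rows of $v$ and on the last columns of $\phi$ give $C_I\subseteq C(W)$. Suppose that $a<i<r-b$. For a general point, use $U_-$ to clear all rows of $v$ after the first $a$. Then use the last $b$ columns of $\phi$ to clear its columns $a+1,\dots,r-b$. The second step does not change $v$, and the resulting point is fixed by $\alpha_i^\vee$.

(2) The leading Pfaffians give $\omega_i$ for even $i$. A general alternating matrix can be moved by $U_-$ to block diagonal form with blocks of size $2$, followed by a zero if $r$ is odd. This form is fixed by $\alpha_i^\vee$ for every odd $i$.

(3) The leading principal minors give $2\omega_1,\dots,2\omega_{r-1}$.

(4) We use the known generic stabilizers for $\SL_r$; see \cite{AVE} and \cite[\S7 and the summary table]{PV}. If $\dim W>r^2-1$, the general orbit is closed and has finite stabilizer $H$. Up to duality, the remaining representations to consider are $\Sym^2\K^r$, $\mathfrak{sl}_r$, $\bigwedge^3\K^7$ and $\bigwedge^3\K^8$. Their general orbits are closed, and $H^\circ$ is respectively $\mathrm{SO}_r$, a maximal torus, $G_2\subset\mathrm{SO}_7$ and $\mathrm{PGL}_3\subset\mathrm{SO}_8$.

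In every case, each dominant weight has a multiple occurring in $\K[\SL_r/H^\circ]$. For subgroups of $\mathrm{SO}_r$ this follows from the minors in (3). For the torus it holds because irreducible representations with highest weight in the root lattice have a zero weight. Taking products over $H/H^\circ$ gives the same statement for $\K[\SL_r/H]$. This algebra is a quotient of $\K[W]$, and in characteristic $0$ its $U_-$-invariants lift.
\end{proof}

\subsection{Proof of Corollary \ref{cor-vector}}

Let $\PP$ be the frame bundle of $\E^\vee$. In each of (1)--(4) the two fibers have the same moment cone by Proposition \ref{prop-cones}, so Theorem \ref{thm-main} applies. For (5), take $N$ large. By (1), $\FL(\E\oplus\F)$ is a Mori dream space if and only if $\P(\E^{\oplus N}\oplus\F^{\oplus N})$ is. View the latter as associated to the product of the two frame bundles. By \eqref{eq-product} its fiber has the whole dominant cone as moment cone, as does the fiber of $\FL(\E)\times_X\FL(\F)$. \qed

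\section{Toric examples}\label{sec-examples}

We now prove Theorem \ref{thm-toric}.

\subsection{Bundles defined by monomials}

Let $\bx$ be a finite set of variables. Choose a smooth projective toric surface $X$ on which they are the Cox coordinates of pairwise disjoint boundary curves, and let $\bx'$ be the other Cox coordinates. A list $\bm=(m_0,\dots,m_s)$ of monomials in $\bx$ with no common factor has no common zero on $X$. It defines a toric vector bundle of rank $s$ by
\[0\to\O\xrightarrow{\ \bm\ }\bigoplus_j\O(\operatorname{div}m_j)\to\E(\bm)\to0.\]

Let $\Omega\subseteq\Spec\K[\bx]$ be the open set where at most one coordinate vanishes. The universal torsor of $X$ is an open subset of $\Omega\times\Spec\K[\bx']$ with complement of codimension at least $2$. On it, $\E(\bm)$ becomes the pullback of the cokernel of $\bm:\O_\Omega\to\O_\Omega^{s+1}$. So any direct sum $\V$ of bundles $\E(\bm)$, their duals and trivial bundles has an algebra
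\[R(\V)=H^0(\Omega,\Sym\V),\]
and $\RR(\P\V)=R(\V)[\bx']$ if $\V$ has rank at least $2$. Trivial summands and unused variables only adjoin polynomial variables to $R(\V)$.

Consider finitely many lists $\bm_e$. A set $K\subseteq\bx$ \emph{kills} $e$ if each entry of $\bm_e$ is divisible by a variable in $K$. The next lemma is a case of the complete intersection criterion of Kaveh and Manon \cite{KM}, see also \cite[Section 5.2]{GM}. We include a proof.

\begin{lemma}\label{lem-count}
Suppose that $\sum_{K\text{ kills }e}b_e\le|K|-2$ whenever $|K|\ge2$. Then $R(\bigoplus_e\E(\bm_e)^{\oplus b_e})$ is finitely generated.
\end{lemma}

\begin{proof}
Let $Z$ be the affine scheme defined by $\sum_jm_{e,j}Y_{e,j}=0$, where $Y_{e,j}\in\A^{b_e}$. Its part $Z^0$ over $\Omega$ is a vector bundle, and our algebra is $\O(Z^0)$. If $|K|\ge 2$, the part of $Z$ where exactly the variables in $K$ vanish has dimension
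\[\dim Z^0-|K|+\sum_{K\text{ kills }e}b_e\le\dim Z^0-2.\]
So $\O(Z^0)$ is the coordinate ring of the normalization of the closure of $Z^0$.
\end{proof}

The total space of $\E(\bm)$ over $\Omega$ is the quotient of $\Omega\times\A^{s+1}$ by $\G_a$. Hence
\begin{equation}\label{eq-additive}
R\bigl(\textstyle\bigoplus_e\E(\bm_e)^\vee\bigr)=\K[\bx,Y_{e,j}]^{\prod_e\G_a},\qquad Y_{e,j}\mapsto Y_{e,j}+t_em_{e,j}.
\end{equation}
Actions of this kind appear in Roberts' counterexample to Hilbert's fourteenth problem \cite{Roberts}.

\begin{lemma}\label{lem-delete}
Suppose that a variable $u$ is an entry of one list and occurs nowhere else, and that the other entries of that list have no common factor. If the algebra \eqref{eq-additive} is finitely generated, then it remains so when this entry is deleted.
\end{lemma}

\begin{proof}
Give degree $1$ to $u$ and to the corresponding $Y_{e,j}$, and degree $0$ to all other variables. The action preserves this grading. The degree $0$ part $R_0$ of \eqref{eq-additive} is a quotient of it, and the new algebra is $R_0[u]$.
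\end{proof}

\subsection{Proof of Theorem \ref{thm-toric}(2)}

Castravet, Laface, Tevelev and Ugaglia \cite[Theorem 1.1]{CLTU} proved that in every characteristic there is a projective toric surface whose blow-up at the identity of the torus has a non-polyhedral pseudo-effective cone. This persists when the fan is refined \cite[Lemma 2.2]{CLTU}. So there is a smooth projective toric surface $Y$, with a birational toric morphism to $\P^2$, whose blow-up $\tilde Y$ at $p=(1:1:1)$ is not a Mori dream space.

Represent the primitive generator of each exceptional ray of $Y\to\P^2$ by the vector $\rho=(\rho_0,\rho_1,\rho_2)$ with $\max_j\rho_j=0$ in its class in $\Z^3/\Z(1,1,1)$. The monomials $m_j=\prod_\rho x_\rho^{-\rho_j}$ have no common factor. We claim that
\[R(\E(m_0,m_1,m_2,u)^\vee)=\K[x_\rho,u,Y_0,\dots,Y_3]^{\G_a}\cong\RR(\tilde Y).\]
Put $w_j=Y_j/m_j-Y_3/u$ for $j=0,1,2$. After inverting $u$ and the $x_\rho$, the invariants are the polynomials in the $w_j$. The invariant ring is therefore spanned by the products of a form $f(w)$ and a Laurent monomial in $u$ and the $x_\rho$ which have no poles.

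The order of $f(w)$ along $x_\rho=0$ is the monomial valuation with $w_j\mapsto\rho_j$. Indeed, the $m_jw_j$ are algebraically independent on that divisor over the field generated by $u$ and the other $x_{\rho'}$. In the same way, using $uw_0$, $w_1-w_0$ and $w_2-w_0$, the order along $u=0$ is $\mult_pf-\deg f$. Up to multiples of $\deg f$, these are the multiplicities of $f$ along the exceptional curves of $\tilde Y\to\P^2$. This proves the claim.

For $\ell\ge1$ put
\[\F=\E(m_0,m_1,m_2,u_1,\dots,u_\ell),\qquad\E=\F\oplus\O^{\oplus(r-\ell-2)}.\]
A set which kills this list has at least $\ell+2$ elements. By Lemma \ref{lem-count}, $\P(\E^{\oplus b})$ is a Mori dream space for $b\le\ell$. Suppose that it is one for some $b>\ell$. Since $\F$ has rank $\ell+2$, Corollaries \ref{cor-vector}(1) and \ref{cor-cover} show that $R(\F^\vee)$ is finitely generated. By Lemma \ref{lem-delete} so is $\RR(\tilde Y)$, a contradiction. For $\ell=0$, take the bundle $\F^\vee$ constructed for $\ell=r-2$. \qed

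\subsection{Bundles attached to a graph}

Fix $0\ne a\in\N^n$ with support $J$. We build a graph $\Gamma_a$ from vertices $c_1,c_2,p_1,\dots,p_8$ by joining each $c_\epsilon$ to each $p_t$ with a path. These sixteen paths have disjoint interiors, and the edges of each path are labelled bijectively by $J$. Write $i(e)$ for the label of $e$. The eight paths from $c_\epsilon$ form a tree $\Gamma^\epsilon$.

Take two further symbols $q_1,q_2$, and put $T_e=\{q_\epsilon,v,w\}$ for an edge $e=vw$ of $\Gamma^\epsilon$. Introduce a variable $x_v$ for every vertex and for both symbols, and $a_{i(e)}-1$ variables $u_{e,j}$ for every edge. Set
\[\F_e=\E(x_{q_\epsilon},x_v,x_w,u_{e,1},\dots,u_{e,a_{i(e)}-1}),\qquad\F'_e=\E(x_{q_\epsilon},x_v,x_w).\]
These have ranks $a_{i(e)}+1$ and $2$.

\begin{proposition}\label{prop-graph}
The algebra $R(\bigoplus_e\F'_e)$ is not finitely generated.
\end{proposition}

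\begin{proof}
We pass to a generic fiber, in the spirit of \cite{LU}. Discard the unused variables. The algebra is then $\O(Z^0)$, where $Z^0$ is defined over $\Omega$ by the equations $\sum_{v\in T_e}x_vY_{e,v}=0$.

Let $V_\epsilon$ consist of $q_\epsilon$ and the vertices of $\Gamma^\epsilon$. Call $v\in V_\epsilon$ \emph{inner} if it is not one of the $p_t$. For each $v\in V_\epsilon$ choose an edge $e$ of $\Gamma^\epsilon$ with $v\in T_e$, and put $Y^\epsilon_v=Y_{e,v}$. For $v=p_t$ there is only one choice. Invert $Y_v^\epsilon$ for all inner $v$, and for $e$ in $\Gamma^\epsilon$ set $\gamma_{e,v}=Y_{e,v}/Y^\epsilon_v$. The ratios which are not identically $1$ define a morphism to an affine space. Let $\mathbb L$ be an algebraic closure of the function field of that space. If $\O(Z^0)$ is finitely generated, then by flat base change so is the $\mathbb L$-algebra of functions on the geometric generic fiber.

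In the variables $s^\epsilon_v=x_vY^\epsilon_v$, the equations for $\Gamma^\epsilon$ read $\sum_{v\in T_e}\gamma_{e,v}s^\epsilon_v=0$. We may choose $s^\epsilon_{q_\epsilon}$ and $s^\epsilon_{c_\epsilon}$ freely and solve along the tree. So the solutions form a plane, and $s^\epsilon_v=\ell^\epsilon_v(\xi_\epsilon)$ for linear forms $\ell^\epsilon_v$ in $\xi_\epsilon\in\A^2$.

Conversely, take any pairwise independent linear forms on a plane, indexed by $V_\epsilon$. Each triple $T_e$ satisfies a relation with nonzero coefficients. Rescaling each form makes its coefficient in the chosen edge equal to $1$. So every configuration of distinct points of $\P^1$ occurs for some value of the $\gamma_{e,v}$, independently for the two trees. It follows that over $\mathbb L$ the forms $\ell^\epsilon_v$, $v\in V_\epsilon$, are pairwise independent, and that the eight points
\[P_t=\{\ell^1_{p_t}=\ell^2_{p_t}=0\}\in\P^1\times\P^1\]
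form the generic configuration modulo $\mathrm{PGL}_2\times\mathrm{PGL}_2$.

Eliminate $x_v$ for inner $v$. The geometric generic fiber becomes the product of a torus with the smooth variety $Z'$ defined by
\[x_{p_t}Y^\epsilon_{p_t}=\ell^\epsilon_{p_t}(\xi_\epsilon)\qquad(1\le t\le8,\ \epsilon=1,2)\]
and by the condition that at most one of the functions $x_{p_t}$ and $\ell^\epsilon_v(\xi_\epsilon)$, $v$ inner, vanishes. Where all $x_{p_t}\ne0$, the ring of functions is $\mathbb L[\xi_1,\xi_2,x_{p_1}^{\pm1},\dots,x_{p_8}^{\pm1}]$. The divisor $x_{p_t}=0$ is irreducible, and the order of a bihomogeneous form $f(\xi_1,\xi_2)$ along it is $\mult_{P_t}f$. Therefore
\[\O(Z')=\bigoplus_{d\in\N^2,\,m\in\Z^8}\{f\text{ of bidegree }d\mid\mult_{P_t}f\ge m_t\text{ for all }t\}\cdot x^{-m}.\]
This is the Cox ring of the blow-up of $\P^1\times\P^1$ at the $P_t$, which is a blow-up of $\P^2$ at nine generic points. That surface has infinitely many $(-1)$-curves \cite{Nagata}, so its Cox ring is not finitely generated.
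\end{proof}

\begin{corollary}\label{cor-rank2}
If $\FL(\E)$ is a Mori dream space and $\F$ is a line bundle, then $\FL(\E\oplus\F)$ is a Mori dream space. This fails for some toric vector bundles $\E$ and $\F$ with $\F$ of rank $2$.
\end{corollary}

\begin{proof}
The first statement is Corollary \ref{cor-vector}(5). By Proposition \ref{prop-graph}, $\FL(\bigoplus_e\F'_e)$ is not a Mori dream space. Take a minimal set of summands with this property. It has at least two members by Lemma \ref{lem-count}. Let $\F$ be one of them, and let $\E$ be the sum of the others.
\end{proof}

\subsection{Proof of Theorem \ref{thm-toric}(1)}

By Dickson's lemma, $\N^n\setminus\Delta$ has finitely many minimal elements $a$. Construct $\Gamma_a$ for each of them, on disjoint sets of variables. Let $\E_i$ be the sum of $\O$ and all $\F_e$ with $i(e)=i$. We use the product of the frame bundles of the $\F_e$ as our principal bundle, and compute moment cones by \eqref{eq-product} and Proposition \ref{prop-cones}(1).

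Suppose that $b\notin\Delta$, so that $b\ge a$ for one of the minimal elements. The moment cone for $\P(\bigoplus\E_i^{\oplus b_i})$ then contains the whole dominant cone of the factors indexed by $\Gamma_a$. If this variety were a Mori dream space, then $R(\bigoplus_{e\in\Gamma_a}\F_e^\vee)$ would be finitely generated by Corollary \ref{cor-cover}. By Lemma \ref{lem-delete}, so would $R(\bigoplus_{e\in\Gamma_a}(\F'_e)^\vee)$. Dualizing summands of rank $2$ does not change the moment cone, so this contradicts Proposition \ref{prop-graph}.

Suppose that $b\in\Delta$. For $e\in\Gamma_a$, replace the multiplicity of $\F_e$ by $b_e=\min(b_{i(e)},a_{i(e)})$. This does not change the moment cone, so it suffices to check the inequality of Lemma \ref{lem-count}. Different graphs use different variables. We may therefore consider a set $K$ of variables of one graph $\Gamma_a$ which kills a nonempty set $E$ of edges. If $V$ is the set of their endpoints, then
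\[|K|\ge1+|V|+\sum_{e\in E}(a_{i(e)}-1).\]
Since $b\not\ge a$, there is a label $j$ with $b_j<a_j$. Every cycle of $\Gamma_a$ contains an edge labelled $j$. So the edges of $E$ with other labels form a forest, and there are at most $|V|-1$ of them. Hence
\[\sum_{e\in E}b_e\le|V|-1+\sum_{e\in E}(a_{i(e)}-1)\le|K|-2,\]
as required. \qed

\section{Failure of finite generation along prescribed rays}\label{sec-rays}

In this section $\K$ has characteristic $0$ and $G=\SL_r$. We first construct a bundle whose ring of functions has the behavior required by Theorem \ref{thm-rays}. The class group of its base is too large, so we then move the bundle to another base.

A \emph{bundle in codimension one} on a normal variety $Y$ is a principal $G$-bundle $\pi:\PP\to Y^0$, where $Y^0\subseteq Y$ is open with complement of codimension at least $2$. Let $\mathcal A_C$ be the direct image on $Y$ of $(\pi_*\O_\PP)^{U_+}_C$. It does not change when a set of codimension $2$ is removed from $Y^0$. We call the cone $C$ \emph{good at $y$} if $\mathcal A_C$ is an $\O_Y$-algebra of finite type near $y$, and \emph{good} if it is good at every point.

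Every cone is good where the bundle extends. If $Y'\to Y$ is smooth, then $C$ is good at a point of $Y'$ exactly when it is good at its image, by flat base change and faithfully flat descent. If $Y$ is affine, then $C$ is good exactly when $\O(\PP)^{U_+}_C$ is finitely generated.

\subsection{A local model}

As in Zariski's example \cite{Zariski}, we use a line bundle of degree $0$ and infinite order on an elliptic curve.

\begin{proposition}\label{prop-model}
There is a normal affine variety $Y$ with trivial canonical class, and a bundle in codimension one on $Y$, for which $C$ is good if and only if it contains no $\lambda_s$.
\end{proposition}

\begin{proof}
Let $N$ be such a line bundle on an elliptic curve $E$ with origin $o$. On $Z=E\times E$ put
\[N_s=\varphi_s^*\O(o)\otimes\mathrm{pr}_1^*N,\qquad\varphi_s(x,y)=y-sx\qquad(1\le s\le k),\]
and let $M$ be very ample. The bundle $N_s$ is nef, and it restricts to $N$ on the fibers of $\varphi_s$, so its positive powers have no sections. The product of two different $N_s$ is ample. For $(i,j)\in\N^k\times\N$, the bundle $M_{i,j}=N_1^{i_1}\otimes\cdots\otimes N_k^{i_k}\otimes M^j$ is therefore ample away from the origin and the first $k$ coordinate axes.

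Let $W_s=\Spec\bigoplus_{i\ge0}V_{i\lambda_s}$, where $V_\lambda$ is irreducible of highest weight $\lambda$ and the multiplication is the Cartan product. Let $V$ be the space of $r\times(r+1)$ matrices. The $G$-algebra $S=\K[W_1\times\cdots\times W_k\times V]$ is normal and graded by $\N^k\times\N$. Define
\[A=\bigoplus_{i,j}S_{i,j}\otimes H^0(Z,M_{i,j}).\]

Suppose that $C$ contains no $\lambda_s$. The algebra $S^{U_+}_C$ is finitely generated, and it has no elements of nonzero degree on the first $k$ axes. So the cone spanned by its degrees consists of $0$ and ample classes. The section ring of $Z$ over this cone is finitely generated \cite[Lemma 2.8]{HK}. The algebra $A^{U_+}_C$ is a ring of torus invariants in the tensor product of these two algebras, so it is finitely generated.

Suppose instead that $\lambda_s\in C$. Multiplying highest weight vectors by a maximal minor shows that $A^{U_+}_C$ is nonzero in degree $(ne_s,r)$ for all $n$, where $e_s$ is the $s$th unit vector. It vanishes in degree $(ne_s,0)$ for $n>0$. Its degrees do not span a closed set, so it is not finitely generated.

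Taking $C=0$ shows that $A^G$ is finitely generated. Put $Y=\Spec A^G$. Let $V^0\subset V$ be the set of matrices of rank $r$, whose complement has codimension $2$. Let $\hat Z\to Z$ be the $\G_m^{k+1}$-torsor of $N_1,\dots,N_k,M$. The normal variety
\[\PP=(W_1\times\cdots\times W_k\times V^0\times\hat Z)/\G_m^{k+1}\]
has $\O(\PP)=A$, and $G$ acts freely on it. It is covered by the nonvanishing loci of the invariants $\mu\otimes\tau$, where $\mu$ is a maximal minor and $\tau\in H^0(Z,M^r)$. These loci are affine. Hence $\PP$ is a principal bundle over an open subset $Y^0$ of the normal variety $Y$. Since $\O(Y^0)=A^G=\O(Y)$, the complement of $Y^0$ has codimension at least $2$.

It remains to make the canonical class trivial. Choose a section of $\omega_Y^{-2}$ on the smooth locus whose divisor is smooth and nonempty. Normalize $Y$ in the corresponding double cover, and pull back $\PP$. The canonical class becomes trivial. The new ring of functions on the bundle has an involution which commutes with $G$ and has invariant ring $A$. By Lemma \ref{lem-standard}(1), the good cones are unchanged.
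\end{proof}

\subsection{Changing the base}

We project to a hypersurface and perturb its equation to high order. This method of shrinking a class group is due to Parameswaran and van Straten \cite{PvS}. We need a version which carries a bundle along, so we give the argument in full.

\begin{lemma}\label{lem-base}
Let $Y$ and $\PP$ be as in Proposition \ref{prop-model}. There is a normal $\Q$-factorial affine variety $\bar X$ with finitely generated class group, and a bundle in codimension one on $\bar X$ with the same good cones.
\end{lemma}

\begin{proof}
We may assume that $Y^0$ is smooth. Embed $Y\subseteq\A^N$, and put $n=\dim Y$. The vector bundle associated to $\PP$ has trivial determinant. Since $Y^0$ is quasi-affine, it is generated by a finite-dimensional space of sections.

Consider the triples $(\phi,\eta,\sigma)$, where $\phi:\A^N\to\A^n$ is linear, $\eta$ is a linear form, and $\sigma$ is an $r$-tuple of these sections. They form a vector space. For a suitable nonempty affine open subset $\Theta$ of it, the map
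\[\Phi:Y\times\Theta\to P=\A^n\times\Theta,\qquad(p,\theta)\mapsto(\phi(p),\theta),\]
is finite. Define regular functions $y=\eta(p)$ and $\delta=\det\sigma(p)$ on $Y\times\Theta$. The function $y$ separates the points of the generic fiber of $\Phi$. So $\O(Y\times\Theta)$ is the normalization of $O=\O(P)[y]$. Let $f\in\O(P)[z]$ be the minimal polynomial of $y$, and put $d=f'(y)$. Then $d\cdot\O(Y\times\Theta)\subseteq O$.

\emph{Step 1: every component of $\{d\delta=0\}$ is $\Q$-Cartier.}
Since the canonical class is trivial, the Jacobian determinant $\iota$ of $\Phi$ is a regular function. Locally over $Y^0$, both $\iota$ and $\delta$ are, up to units, pullbacks of a generic determinant under a surjection of vector bundles. Their divisors are therefore prime or zero.

At an unramified point $(p,\theta)$, the function $d$ vanishes exactly when some $p'\ne p$ in $Y$ has $\phi(p')=\phi(p)$ and $\eta(p')=\eta(p)$. The triples $(p,p',\theta)$ satisfying these equations form an open subset of a vector bundle over the complement of the diagonal in $Y\times Y$. This set is irreducible or empty. So $\operatorname{div}d$ has at most one component other than $\operatorname{div}\iota$, and a multiple of that component is principal.

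\emph{Step 2: the new variety.}
Choose $g\in\O(P)[z]$ with $g(y)=d\delta$, and put $h=f'g$ and $h_0=h(y)=d^2\delta$. As $f$ and $h$ are coprime, the hypersurface
\[X'=\{f(z)=h(z)^3x\}\subseteq P\times\A^2\]
is integral. Let $\bar X$ be its normalization.

Let $u$ be a new variable, and put $\zeta=y+h_0^2g(y)u\in O[u]$. Taylor expansion gives
\[f(\zeta)\in h_0^3\,(u+h_0O[u]),\qquad h(\zeta)\in h_0\,(1+h_0O[u]).\]
So $z\mapsto\zeta$ and $x\mapsto f(\zeta)/h(\zeta)^3$ define a morphism to $X'$ from a neighborhood of $\{h_0=0\}$ in $\Spec O[u]$. It pulls $h$ back to a unit times $h_0$. Modulo these functions it is the isomorphism $\O(P)[z,x]/(f,h)\to(O/h_0)[u]$. Since $h$ and $h_0$ are nonzerodivisors, it is an isomorphism on completions along their zero loci, and hence \'etale there.

Normalization commutes with \'etale base change. We obtain a neighborhood $X''$ of $\{h_0=0\}$ in $Y\times\Theta\times\A^1$, and an \'etale map $\psi:X''\to\bar X$ which is an isomorphism over $\{h=0\}$. The complement of $\{h=0\}$ in $\bar X$ is an open subset of an affine space. So $\Cl(\bar X)$ is generated by the components of $\{h=0\}$. They are $\Q$-Cartier by Step 1, because this property is \'etale local.

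\emph{Step 3: the new bundle.}
Pull $\PP$ back to $Y\times\Theta\times\A^1$. Where $h_0\ne0$, it is trivialized by $\sigma$ after we divide the first entry by $\delta$, and we extend it trivially over that whole open set. Since $\psi$ is \'etale and an isomorphism over $\{h=0\}$, we can glue this bundle on $X''$ to the trivial bundle on $\bar X\setminus\{h=0\}$. The result is a bundle in codimension one on $\bar X$.

Every cone is good where $h\ne0$ on $\bar X$, and where $h_0\ne0$ on $Y\times\Theta\times\A^1$. The remaining points correspond under $\psi$. So $\bar X$, $Y\times\Theta\times\A^1$ and $Y$ have the same good cones.
\end{proof}

\subsection{Proof of Theorem \ref{thm-rays}}

Let $X\subseteq\bar X$ be the smooth part of the open set on which the bundle of Lemma \ref{lem-base} is defined, and now write $\PP$ for that bundle. Then $X$ is quasi-affine, and $\Pic(X)=\Cl(\bar X)$ is finitely generated. Since $\bar X$ is $\Q$-factorial, we can choose the $L_i$ so that they extend to line bundles on $\bar X$. They define a torsor over $\bar X$ under a torus, and this torsor is affine.

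The algebra $\RR(\PP)^{U_+}_C$ is the ring of sections of the pullback of $\mathcal A_C$ to this torsor. It is therefore finitely generated exactly when $C$ is good, that is, when $C$ contains no $\lambda_s$. By Lemma \ref{lem-center} the same holds for $\RR_C(\PP)$. The case $C=0$ shows that $X$ is a Mori dream space. \qed

\end{document}
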